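\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tv}{\widetilde v}
\newcommand{\tu}{\widetilde u}
\newcommand{\bV}{\overline V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Two-phase Riemann solutions]{Long-time behavior towards two-phase Riemann solutions for Navier--Stokes--Korteweg equations with van der Waals pressure}
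\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional isothermal Navier--Stokes--Korteweg equations with a non-monotone pressure and general viscosity and capillarity coefficients. We prove the time-asymptotic stability, up to shifts, of every Riemann solution built from slowly moving liquid--vapor phase boundaries, weak shocks, and rarefactions that need not be weak. The perturbations are small in $H^2\times H^1$, with no condition on their mass or localization. This covers all Riemann data near the Maxwell states. For metastable data, the single-phase solution and the solution with a nucleated phase are both stable, so the far-field states do not determine the long-time behavior. The proof combines $a$-contraction with shifts and an auxiliary variable for the capillarity with a local dissipation estimate at each interface.
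\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Korteweg's stress tensor describes a liquid and its vapor by a single set of equations, in which the interface is a thin smooth layer. Slemrod \cite{Sl} and Truskinovsky \cite{Tr} proposed to use such layers to decide which moving phase boundaries are admissible for the Euler equations. This paper asks whether the resulting Riemann solutions describe the long-time behavior of the viscous capillary fluid.

In Lagrangian mass coordinates, the isothermal Navier--Stokes--Korteweg (NSK) equations for the specific volume $v$ and the velocity $u$ are
\begin{equation}\label{NSK}
\begin{aligned}
&v_t-u_x=0,\qquad (t,x)\in\R_+\times\R,\\
&u_t+p(v)_x=(\mu(v)u_x)_x-\big(\kappa(v)v_{xx}+\tfrac12\kappa'(v)v_x^2\big)_x .
\end{aligned}
\end{equation}
The functions $p$, $\mu>0$ and $\kappa>0$ are smooth on an open interval. Constant Eulerian coefficients correspond to $\mu=v^{-1}$ and $\kappa=v^{-5}$. The initial data $(v_0,u_0)$ have far-field states $(v_\pm,u_\pm)$.

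We assume that there are Maxwell states $\bar v_L<\bar v_G$ (liquid and gas) with $p(\bar v_L)=p(\bar v_G)=\bar p$. They lie in the interiors of disjoint compact intervals $I_L$, $I_G$, and
\begin{equation}\label{Max}
\begin{gathered}
\int_{\bar v_L}^{\bar v_G}(\bar p-p)=0,\qquad \int_{\bar v_L}^{v}(\bar p-p)>0\quad\text{for }\bar v_L<v<\bar v_G,\\
p'<0\quad\text{and}\quad p''\ne0\quad\text{on }I_L\cup I_G .
\end{gathered}
\end{equation}
A subcritical van der Waals isotherm satisfies \eqref{Max} unless a Maxwell state is an inflection point.

A traveling wave $(V,U)(x-st)$ of \eqref{NSK} satisfies, for some constant $\pi$,
\begin{equation}\label{TW}
U'=-sV',\qquad p(V)+s^2V+s\mu(V)V'+\kappa(V)V''+\tfrac12\kappa'(V)V'^2=\pi .
\end{equation}
For $s=0$ there is an increasing solution $\bV$ from $\bar v_L$ to $\bar v_G$. For small $s$, a solution $V^s$ near $\bV$ exists for exactly one nearby value $\pi(s)$, and it joins two states $v_L(s)$ and $v_G(s)$; see Lemma \ref{lem:pb}. This restriction on the end states is the \emph{kinetic relation}. A \emph{phase boundary} of speed $s$ is a jump with profile $V^s(\xi)$ or $V^{-s}(-\xi)$. It is undercompressive, and its amplitude is of order one.

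By an \emph{admissible Riemann solution} of the Euler equations $v_t-u_x=0$, $u_t+p(v)_x=0$ we mean a self-similar solution with constant states
\[
(v_-,u_-)=(v^0,u^0),\ (v^1,u^1),\ \dots,\ (v^{n+2},u^{n+2})=(v_+,u_+),
\]
in which the $j$-th wave joins $(v^j,u^j)$ to $(v^{j+1},u^{j+1})$ as follows.
\begin{itemize}
\item The \emph{outer waves} $j=0$ and $j=n+1$ are Lax shocks or rarefactions, possibly trivial, of the first and second family. Each stays in $I_L$ or in $I_G$.
\item The waves $j=1,\dots,n$ are phase boundaries with speeds $s_1<\dots<s_n$.
\end{itemize}
Consecutive phase boundaries share a state, and $v_L(s)$, $v_G(s)$ are strictly monotone. Hence $s_{j+1}=-s_j$. Therefore $n\le2$, and $s_2=-s_1>0$ if $n=2$. The case $n=2$ describes a growing bubble or droplet.

The inviscid theory has a long history. Profiles were studied in \cite{Sl,HS,BG}; see \cite{vdW} for recent work on kinetic relations. Shearer \cite{Sh} found that admissible Riemann solutions need not be unique. Abeyaratne and Knowles \cite{AK} added a nucleation criterion to select one of them, and LeFloch \cite{L93} treated the Cauchy problem with a kinetic relation. A survey is given in \cite{L10}.

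Less is known about the dynamics of \eqref{NSK}. The closest earlier work is by Zumbrun \cite{Z}, who used the Evans function to prove the linearized stability of a single stationary or nearly stationary phase boundary for constant $\mu$ and $\kappa$. Howard and Zumbrun \cite{HZ} pass from spectral to nonlinear stability for one undercompressive profile of a parabolic system under localized perturbations. The case $\mu=0$ is studied in \cite{BDDJ}, and the case $\kappa=0$ in \cite{HoK}. A single profile requires special far-field states. General states also produce shocks and rarefactions.

In a single phase, such composite waves can be treated by the method of $a$-contraction with shifts of Kang and Vasseur \cite{KV}; see Kang, Vasseur and Wang \cite{KVW}. Han, Kang, Kim and Lee \cite{HKKL} brought this method to \eqref{NSK}. Their idea is to adjoin a variable equivalent to $v_x$, which turns the capillarity into a skew-symmetric term of second order. Later developments include heat-conducting capillary fluids \cite{HK}, general viscous systems \cite{KMV}, and non-convex fluxes \cite{HWZ,EHK}. These papers do not treat subsonic phase boundaries. To our knowledge, the stability of a Riemann solution of \eqref{NSK} containing a phase boundary together with other waves has remained open, even near the Maxwell states. We prove it here.

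We first define the viscous counterpart of an admissible Riemann solution. Let $\cP$, $\cS$ and $\cR$ be the sets of indices of the phase boundaries, shocks and rarefactions. Fix lengths
\begin{equation}\label{ld}
\ell\ge1,\qquad d=0\ \text{ if }n\le1,\qquad d\ge 1/s_2\ \text{ if }n=2 .
\end{equation}
For $j\in\cP\cup\cS$, let $(V_j,U_j)$ be the profile of the $j$-th wave, with speed $s_j$, evaluated at
\[
\xi_j=x-x_j(t),\qquad x_j(t)=x_j(0)+s_jt+X_j(t),\qquad X_j(0)=0 .
\]
Here $x_j(0)=-d$ for $j\le1$, and $x_j(0)=d$ for $j\ge2$. We put $\delta_j=|s_j|$ for $j\in\cP$, and $\delta_j=|u^{j+1}-u^j|$ for $j\in\cS$.

For $j\in\cR$, let $\lambda(v)=\mp\sqrt{-p'(v)}$, with the upper sign for $j=0$, and put $\delta_j=(\lambda(v^{j+1})-\lambda(v^j))/\ell$. As in \cite{MN}, we define $V_j$ by requiring that $\lambda(V_j)$ solve the inviscid Burgers equation, with $V_j(0,-\infty)=v^j$ and
\[
\pa_x\lambda(V_j)(0,x)=\delta_j\,\beta\Big(\frac{x\pm(d+2\ell)}{\ell}\Big),\qquad \beta(y)=c_\beta(1-y^2)_+^{10},\quad \int_\R\beta=1 .
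\]
We set $U_j=u^j-\int_{v^j}^{V_j}\lambda$. The composite wave and its small parameter are
\begin{equation}\label{comp}
(\tv,\tu)=(v_-,u_-)+\sum_{j=0}^{n+1}\big(V_j-v^j,\,U_j-u^j\big),\qquad \delta=\sum_{j=0}^{n+1}\delta_j .
\end{equation}

\begin{theorem}\label{thm}
Assume \eqref{Max}. There are $\delta_0,\e_0>0$, depending only on $p,\mu,\kappa,I_L,I_G$, with the following property. Consider an admissible Riemann solution and lengths \eqref{ld} such that $\delta\le\delta_0$. If
\begin{equation}\label{init}
\|v_0-\tv(0)\|_{H^2(\R)}+\|u_0-\tu(0)\|_{H^1(\R)}\le\e_0,
\end{equation}
then \eqref{NSK} has a unique global solution. There are $C^1$ shifts $X_j$, $j\in\cP\cup\cS$, such that $(v-\tv,u-\tu)$ is bounded and continuous in time with values in $H^2\times H^1$, and
\[
\lim_{t\to\infty}\ \sup_{x\in\R}\big|(v,u)(t,x)-(\tv,\tu)(t,x)\big|=0 .
\]
Moreover, $\dot X_j(t)\to0$ and $X_j(t)=o(\sqrt t)$ as $t\to\infty$.
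\end{theorem}

The wave strengths are independent of one another. Rarefactions of any strength within $I_L$ or $I_G$ are allowed, by taking $\ell$ large. In the limit, each smooth rarefaction may be replaced by the self-similar fan, to which it converges uniformly.

\begin{corollary}\label{cor}
Assume \eqref{Max}. There is $\e_*>0$ such that the following hold.

\emph{(i) Different phases.} If $|v_--\bar v_L|+|v_+-\bar v_G|+|u_+-u_-|<\e_*$, there is exactly one admissible Riemann solution with small $\delta$ for $\ell=1$, and it has $n=1$. The conclusions of Theorem \ref{thm} hold for all data such that
\[
\sum_\pm\big\|\big(v_0-v_\pm-\bV+\bV(\pm\infty),\,u_0-u_\pm\big)\big\|_{L^2(\R_\pm)}+\|v_{0x}-\bV'\|_{H^1}+\|u_{0x}\|_{L^2}<\e_* .
\]

\emph{(ii) One metastable phase.} Let $|v_--\bar v_L|+|v_+-\bar v_L|+|u_+-u_-|<\e_*$, and let $v_*$ be the middle volume of the single-phase Riemann solution. If $v_*>\bar v_L$, there is a second admissible Riemann solution, with $n=2$. Each of the two attracts, in the sense of Theorem \ref{thm}, a non-empty open set of data with these far-field states. The same holds near $\bar v_G$ if $v_*<\bar v_G$.
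\end{corollary}

\begin{remark}
By (ii), no nucleation criterion that depends only on the Riemann data can predict the long-time behavior of \eqref{NSK}.
\end{remark}

\begin{remark}
For the solutions in Theorem \ref{thm}, the functions $(v,u)(t/\epsilon,x/\epsilon)$ solve \eqref{NSK} with coefficients $\epsilon\mu$ and $\epsilon^2\kappa$. As $\epsilon\to0$, they converge to the Riemann solution, locally uniformly for $t>0$ away from its jumps. This justifies the kinetic relation dynamically for these data. We do not treat fast phase boundaries, strong shocks or large perturbations.
\end{remark}

Two things prevent a direct use of \cite{HKKL} at a phase boundary. First, the layer crosses the region $p'>0$, where the entropy is not convex. We add to the relative entropy a term containing the curvature of the profile. The result is the relative energy of \cite{GLT}, written in the auxiliary variable, and it is coercive modulo translations of the interfaces.

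Second, sound waves cross an undercompressive layer, so the layer supplies no good term of the kind that a shock does. The main new step is Lemma \ref{lem:func}, which converts the dissipation of $u_x$ into local control of the whole perturbation. It uses a localized primitive of $v-\tv$, from which we subtract a multiple of the interface profile. This is possible because $\bV'$ lies in the kernel of the linearized stress and has non-zero integral. The lemma also uses a compensating function in the sense of Kawashima \cite{Ka}, and a virial weight in the spirit of \cite{Go,KMM}.

Section \ref{sec:pre} describes the elementary waves and the augmented system. Section \ref{sec:apr} states the a priori estimate and derives the main results from it. The estimate is proved in Sections \ref{sec:rel} and \ref{sec:loc}. The profiles are constructed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

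We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and the inner product of $L^2(\R)$. For a function $f$ of $v$, we put $f(v|\tv)=f(v)-f(\tv)-f'(\tv)(v-\tv)$. The constants $c,C>0$ depend only on $p,\mu,\kappa,I_L,I_G$. We set $k=\sqrt\kappa$ and choose primitives $Z'=k$ and $F'=-p$.

\subsection{Phase boundaries}
Let $\bV$ be an increasing solution of $\frac12\kappa(\bV)\bV'^2=\int_{\bar v_L}^{\bV}(\bar p-p)$. It solves \eqref{TW} with $s=0$ and $\pi=\bar p$.

\begin{lemma}\label{lem:pb}
For small $s$, equation \eqref{TW} has a solution $(V^s,\pi(s))$ near $(\bV,\bar p)$ that tends to limits $v_L(s)$ and $v_G(s)$ at $\mp\infty$. It is locally unique up to translation. The functions $\pi,v_L,v_G$ are smooth, with $\pi'>0$, $v_L'<0$ and $v_G'<0$. There is $\gamma>0$ such that, for $1\le q\le3$,
\[
|V^s-\bV|\le C|s|,\qquad |\pa^q\bV|\le Ce^{-\gamma|\xi|},\qquad |\pa^q(V^s-\bV)|\le C|s|e^{-\gamma|\xi|}.
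\]
\end{lemma}

The proof is in Appendix \ref{app}. The linearization at $\bV$ of the stress $-p(v)-k(v)Z(v)_{xx}$ is
\[
\cL b=-\big(p'(\bV)+k'(\bV)Z(\bV)''\big)b-k(\bV)\big(k(\bV)b\big)'' .
\]
Below, $\ip{\cL b_1}{b_2}$ denotes the associated symmetric form on $H^1$.

\begin{lemma}\label{lem:L}
We have $\cL\bV'=0$. If $\vartheta\in L^2$ and $\ip{\vartheta}{\bV'}\neq0$, there is $c_\vartheta>0$ such that
\begin{equation}\label{L1}
\ip{\cL b}{b}+\varrho\ip{\vartheta}{b}^2\ge c_\vartheta\varrho\|b\|_{H^1}^2\qquad\text{for }0<\varrho\le1 .
\end{equation}
Moreover, we can fix $\nu\in(0,\gamma/4)$ such that $\theta(\xi)=\operatorname{sech}(\nu\xi)$ satisfies
\begin{equation}\label{L2}
\ip{\cL b}{\theta^2b}\ge c\|\theta b\|_{H^1}^2-\ip{\theta\bV'}{b}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{TW} at $s=0$ gives $\cL\bV'=0$. In the variable $k(\bV)b$, the form of $\cL$ is that of a Schr\"odinger operator whose potential has positive limits at $\pm\infty$. This operator has the positive zero mode $k(\bV)\bV'$. Hence zero is its lowest eigenvalue, and it is simple and isolated. This gives \eqref{L1} for $\varrho=1$, and then for all $\varrho$ because $\cL\ge0$. Finally,
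\[
\ip{\cL b}{\theta^2b}=\ip{\cL(\theta b)}{\theta b}-\int\kappa(\bV)\theta'^2b^2,\qquad|\theta'|\le\nu\theta .
\]
So \eqref{L2} follows for small $\nu$ from \eqref{L1} with $\vartheta=\bV'$.
\end{proof}

For $j\in\cP$, we let $\bV_j=\bV(\pm\xi_j)$ have the same orientation as $V_j$. We denote by $\cL_j$ the corresponding operator, and put $\theta_j=\theta(\xi_j)$.

\subsection{Shocks and rarefactions}

\begin{lemma}\label{lem:sh}
A Lax shock of small strength $\delta_j$ has a monotone profile with $U_j'\,p''(v^j)<0$. Normalize it so that $y=(U_j-u^j)/(u^{j+1}-u^j)$ equals $1/2$ at $\xi_j=0$. Then
\begin{equation}\label{yeq}
y'=(1+O(\delta_j))\frac{\alpha_j\delta_j}{\mu(v^j)}\,y(1-y),\qquad \alpha_j:=\frac{|p''(v^j)|}{2s_j^2}.
\end{equation}
Moreover, $|V_j'|\le C\delta_j^2e^{-c\delta_j|\xi_j|}$ and $|V_j''|+|V_j'''|\le C\delta_j|V_j'|$.
\end{lemma}

This extends \cite[Lemma 2.2]{HKKL} to our coefficients; see Appendix \ref{app}. We will also use the inequality \cite[Lemma 2.9]{KV}
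\begin{equation}\label{Poin}
\int_0^1f^2\,dy-\Big(\int_0^1f\,dy\Big)^2\le\frac12\int_0^1y(1-y)|f'|^2\,dy,
\end{equation}
valid whenever the right side is finite.

\begin{lemma}\label{lem:ra}
For $j\in\cR$, the pair $(V_j,U_j)$ solves the Euler equations. We have $c|V_{j,x}|\le U_{j,x}\,p''(V_j)$ and $|V_{j,x}|\le C\delta_j$, and
\[
\big\|V_{j,x}^2+|V_{j,xx}|+|V_{j,xxx}|\big\|_{L^1\cap L^\infty}\le C\delta_j(1+\delta_jt)^{-4/5}.
\]
\end{lemma}

\begin{proof}
Let $b=\lambda(V_j)$, with initial value $b_0$, and let $J=1+tb_0'$. Along the characteristic from $x_0$ we have $dx=J\,dx_0$ and
\[
b_x=\frac{b_0'}{J}\ge0,\qquad b_{xx}=\frac{b_0''}{J^3},\qquad b_{xxx}=\frac{b_0'''}{J^4}-\frac{3t\,b_0''^2}{J^5}.
\]
Since $|\beta'|\le C\beta^{9/10}$ and $|\beta''|\le C\beta^{4/5}$, we get $|b_{xx}|+|b_{xxx}|\le C\delta_j\ell^{-1}\beta^{4/5}J^{-3}$. This vanishes for $x_0$ outside an interval of length $2\ell$, and $\beta^{4/5}J^{-1}\le C(1+\delta_jt)^{-4/5}$. Also $b_x\le C\delta_j(1+\delta_jt)^{-1}$ and $\int b_x\le C$. The bounds for $V_j$ follow by the chain rule. Finally, $U_{j,x}p''=-\lambda p''V_{j,x}=2\lambda^2b_x$.
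\end{proof}

\subsection{Augmented system}
Following \cite{HKKL}, we introduce $w=Z(v)_x$. Since $k(v)w_x=\kappa v_{xx}+\frac12\kappa'v_x^2$, the system \eqref{NSK} becomes
\begin{equation}\label{aug}
v_t=u_x,\qquad u_t=\big(-p(v)+\mu(v)u_x-k(v)w_x\big)_x,\qquad w_t=(k(v)u_x)_x .
\end{equation}
We use the notation
\begin{gather*}
\phi=v-\tv,\qquad\psi=u-\tu,\qquad\zeta=Z(v)-Z(\tv),\qquad\omega=\zeta_x,\\
\rho=Z(\tv)_{xx},\qquad W(\cdot)=F(\cdot)-\rho Z(\cdot),\qquad (e_v,e_u)=\sum_{j\in\cP\cup\cS}\dot X_j\,(V_j',U_j').
\end{gather*}
Primes and relative quantities of $W$ are taken at fixed $\rho$. The composite wave satisfies $\tv_t=\tu_x-e_v$. We define its residual by
\[
R=\tu_t+e_u-\big(-p(\tv)+\mu(\tv)\tu_x-k(\tv)\rho\big)_x .
\]
Then the perturbation satisfies
\begin{equation}\label{pert}
\phi_t=\psi_x+e_v,\qquad \psi_t=(S+\Pi)_x+e_u-R,\qquad \zeta_t=k(v)\phi_t+(k(v)-k(\tv))\tv_t,
\end{equation}
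where
\[
S=W'(v)-W'(\tv)-k(v)\omega_x,\qquad \Pi=\mu(v)\psi_x+(\mu(v)-\mu(\tv))\tu_x .
\]

\section{A priori estimate and proof of Theorem \ref{thm}}\label{sec:apr}

\subsection{Local existence}
We start with a linear estimate. Suppose that
\[
\psi_t=\mu\psi_{xx}-k\omega_{xx}+f_1,\qquad \omega_t=k\psi_{xx}+f_2,
\]
where the coefficients $\mu$ and $k$ are bounded above and below by positive constants. Then
\begin{align*}
\tfrac12\tfrac{d}{dt}\big(\|\psi_x\|^2+\|\omega_x\|^2\big)&=-\textstyle\int\mu\psi_{xx}^2-\ip{f_1}{\psi_{xx}}-\ip{f_2}{\omega_{xx}},\\
\tfrac{d}{dt}\ip{\psi_x}{\omega_x}&=\textstyle\int\big(k\omega_{xx}^2-\mu\psi_{xx}\omega_{xx}-k\psi_{xx}^2\big)-\ip{f_1}{\omega_{xx}}-\ip{f_2}{\psi_{xx}} .
\end{align*}
For a small fixed $\gamma_0>0$, the functional $\mathcal H=\|\psi_x\|^2+\|\omega_x\|^2-\gamma_0\ip{\psi_x}{\omega_x}$ is equivalent to $\|\psi_x\|^2+\|\omega_x\|^2$, and
\begin{equation}\label{lin}
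\mathcal H'+c\big(\|\psi_{xx}\|^2+\|\omega_{xx}\|^2\big)\le C\big(\|f_1\|^2+\|f_2\|^2\big).
\end{equation}

\begin{proposition}\label{prop:loc}
Let $(v_0-\tv(0),u_0-\tu(0))\in H^2\times H^1$, and let $v_0$ take values in a compact subset of the domain of $p,\mu,\kappa$. Then \eqref{NSK} has a unique solution on some interval $[0,T_0]$ with
\[
(v-\tv(0),u-\tu(0))\in C([0,T_0];H^2\times H^1)\cap L^2(0,T_0;H^3\times H^2).
\]
For a given composite wave, $T_0$ depends only on the norm of the data and on the compact set.
\end{proposition}

\begin{proof}
This is the usual iteration; compare \cite[Proposition 3.1]{HKKL}. Expand the derivatives in \eqref{aug}, and replace $v_x$ by $w/k(v)$. By \eqref{lin} and the method of continuity, the linear problem for $(u,w)$ with frozen coefficients is solvable in $C_tH^1\cap L^2_tH^2$. The volume is recovered from $v_t=u_x$. Both the change in the coefficients and the lower-order terms carry a positive power of $T_0$, so the iteration is a contraction. Finally, $w-k(v)v_x$ solves a homogeneous linear ODE in time, and hence remains zero.
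\end{proof}

\subsection{Construction of shifts}
We define the shifts by
\begin{equation}\label{shift}
\begin{aligned}
\dot X_j&=-m_j,& m_j&:=\ip{\theta_j\bV_j'}{\phi},&& j\in\cP,\\
\dot X_j&=-\frac M{\delta_j}Y_j,& Y_j&:=\ip{U_j'}{\psi-s_j\phi},&& j\in\cS .
\end{aligned}
\end{equation}
The constant $M$ is fixed in Section \ref{sec:rel}. The right sides are continuous in $t$, and bounded and Lipschitz in the shifts. So \eqref{shift} has a unique $C^1$ solution as long as $(v,u)$ exists, and
\begin{equation}\label{Xb}
|\dot X_j|\le C\|(\phi,\psi)\|_{L^\infty}.
\end{equation}

\subsection{A priori estimate}
Let $g=|V_{0,x}|+|V_{n+1,x}|$, and define
\begin{gather*}
G=\int g\phi^2+\sum_{j\in\cS}\int|U_j'|\psi^2,\qquad P_v=\sum_{j\in\cP}\|\theta_j\phi\|_{H^1}^2,\qquad P_u=\sum_{j\in\cP}\|\theta_j\psi\|^2,\\
D_v=\|\phi_x\|^2+\|\omega_x\|^2,\qquad \cD_1=\|\psi_x\|^2+G+\sum_{j\in\cS}\delta_j\dot X_j^2,\\
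\cD_2=\cD_1+\sum_{j\in\cP}m_j^2,\qquad \cD=\cD_2+P_v+P_u+D_v .
\end{gather*}

\begin{proposition}\label{prop:apr}
There are $\e_1,\delta_1,C_0>0$ with the following property. Suppose that $\delta\le\delta_1$, that $\e\le\e_1$, and that on $[0,T]$
\begin{equation}\label{apr}
\|\phi\|_{H^2}+\|\psi\|_{H^1}\le\e,\qquad \sum_{j\in\cP}\int_0^T\dot X_j^2\,dt\le1 .
\end{equation}
Then
\begin{equation}\label{est}
\sup_{[0,T]}\big(\|\phi\|_{H^2}^2+\|\psi\|_{H^1}^2\big)+\int_0^T\big(\cD+(\mathcal H')_+\big)\,dt\le C_0\big(\|\phi(0)\|_{H^2}^2+\|\psi(0)\|_{H^1}^2+\delta^{1/3}\big).
\end{equation}
\end{proposition}

\subsection{Global existence and time-asymptotic behavior}
Take $\e=\e_1$. Choose $\e_0<\e_1$ and $\delta_0\le\delta_1$ so that the right side of \eqref{est} is less than $\min(\e_1^2/8,1/2)$. Then \eqref{est} strictly improves both bounds in \eqref{apr}. By continuity and Proposition \ref{prop:loc}, the solution is global, and \eqref{est} holds with $T=\infty$.

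Since $\mathcal H\le C\cD$, both $\mathcal H$ and $(\mathcal H')_+$ are integrable in time. Hence $\mathcal H\to0$, that is, $\|\psi_x\|+\|\zeta_{xx}\|\to0$. The norms $\|\psi\|$ and $\|\zeta\|$ are bounded, and $|\phi|\le C|\zeta|$. Interpolation gives $\|(\phi,\psi)\|_{L^\infty}\to0$. By \eqref{Xb}, $\dot X_j\to0$. Since $\dot X_j\in L^2(\R_+)$, we also have $X_j=o(\sqrt t)$. This proves Theorem \ref{thm}.

\subsection{Proof of Corollary \ref{cor}}
Let $\Phi_-(v)$ be the increment of $u$ across the $1$-wave from $v_-$ to $v$. Let $\Phi_+(v)$ be its increment across the $2$-wave from $v$ to $v_+$. Near $v_\pm$, these Lax curves are $C^1$, and $\Phi_\pm'(v_\pm)=\sqrt{-p'(v_\pm)}>0$. Put $D(s)=v_G(s)-v_L(s)$.

In case (i), $n$ is odd, so $n=1$. The Riemann problem reduces to
\[
u_+-u_-=\Phi_-(v_L(s))+\Phi_+(v_G(s))-sD(s).
\]
By Lemma \ref{lem:pb}, the $s$-derivative of the right side is negative and bounded away from zero. So there is a unique small root, and $\delta\le C\e_*$ for $\ell=1$. By Lemmas \ref{lem:pb} and \ref{lem:sh}, $(\tv,\tu)(0)$ satisfies the condition on the data in (i) with $C\delta^{1/2}$ in place of $\e_*$. Thus \eqref{init} holds if $\e_*$ is small.

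In case (ii), put $\Phi=\Phi_-+\Phi_+$, so that $u_+-u_-=\Phi(v_*)$. A solution with $n=2$ and $s_1=s$ exists if $s<0$ and
\[
\Phi(v_*)=\Phi(v_L(s))-2sD(s).
\]
The right side decreases in $s$ and equals $\Phi(\bar v_L)$ at $s=0$. So the unique small root is negative exactly when $v_*>\bar v_L$. In the gas, the equation is $\Phi(v_*)=\Phi(v_G(s))-2sD(s)$ with $s=s_2$. Its root is positive exactly when $v_*<\bar v_G$. In each case, Theorem \ref{thm} applies both to the solution with $n=0$ and to the one with $n=2$. \qed

\section{Estimate on the weighted relative entropy with the shifts}\label{sec:rel}

From now on we assume \eqref{apr}, with $\e$ and $\delta$ small. In particular, $\|(\phi,\phi_x,\psi)\|_{L^\infty}+|\dot X_j|\le C\e$ and $\cD\le C$. We put $\iota=\e+\delta^{1/2}$ and
\[
r(t)=\sum_{j\in\cS}\delta_je^{-c\delta_jt}+\sum_{j\in\cR}\delta_j(1+\delta_jt)^{-4/5}+\mathbf 1_{\{n=2\}}\,e^{-c(d+s_2t)} ,
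\]
with a small fixed $c$. Since $d\ge1/s_2$ when $n=2$,
\begin{equation}\label{r}
r\le C\delta,\qquad\int_0^\infty r^{4/3}\,dt\le C\delta^{1/3}.
\end{equation}
All error terms will be bounded by a multiple of
\[
\cN:=\iota\,\cD+r\,\cD^{1/4}.
\]

\subsection{Wave interactions}
For $i\ne j$, let $v^{i,j}$ be the end state of the $i$-th wave that faces the $j$-th. Then $\tv-V_j=\sum_{i\neq j}(V_i-v^{i,j})$. Define
\begin{gather*}
\Gamma_j=\sum_{q=1}^3|\pa_x^qV_j|,\qquad \Delta_j=\sum_{i\ne j}\sum_{q=0}^2|\pa_x^q(V_i-v^{i,j})|,\\
\Theta=\sum_{j\in\cP}\theta_j,\qquad h=\sum_{j\in\cR}\big(V_{j,x}^2+|V_{j,xx}|+|V_{j,xxx}|\big).
\end{gather*}

\begin{lemma}\label{lem:int}
We have $\|\sum_j\Gamma_j\Delta_j+h+|R|\|_{L^1\cap L^\infty}\le Cr$. For $j\in\cP$, we have $\theta_j\Delta_j\le C\delta$. Moreover, $g+h\le C\delta$ and
\begin{equation}\label{pw}
\begin{gathered}
|\tv_x|\le C(\Theta^4+g),\qquad |\tu_x|+|\tv_t|\le C(\iota\Theta^4+g),\\
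|\rho|+|\rho_x|\le C(\Theta^4+\delta g+h),\qquad |\rho_t|+|\tu_{xx}|+|\tv_{tx}|\le C(\iota\Theta^4+\delta g+h).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Locate a rarefaction at its inner edge. The speeds of the outer waves are bounded away from zero, and $|\dot X_j|\le C\e$. So an outer wave lies at distance at least $ct$ from every other wave, and at least $\ell+ct$ if it is a rarefaction. If $n=2$, then \eqref{apr} gives $|X_1|+|X_2|\le2\sqrt t\le s_2t+d$. Hence $x_2-x_1\ge d+s_2t$.

For a pair of waves, cut the line at the midpoint between them. On each half-line, one factor of $\Gamma_j\,\pa_x^q(V_i-v^{i,j})$ is a tail.
\begin{itemize}
\item The tail of a rarefaction is zero.
\item The tail of a shock is $O(\delta_ie^{-c\delta_it})$, where $i$ is its index, and the other factor is $O(1)$.
\item The tail of a phase boundary is exponentially small in the distance. If the other wave has index $i$, the other factor is $O(\delta_i)$ for a shock, $O(\delta_i\ell)$ for a rarefaction, and $O(1)$ for a phase boundary.
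\end{itemize}
Here $\Gamma_j$ is measured in $L^1\cap L^\infty$, and the factor from $\Delta_j$ in $L^\infty$. This bounds $\Gamma_j\Delta_j$, and the same distances give $\theta_j\Delta_j\le C\delta$. The bound on $h$ is Lemma \ref{lem:ra}.

The total stress is a smooth function of $(v,v_x,v_{xx},u_x)$. Compare its $x$-derivative at $(\tv,\tu)$ with the sum of its $x$-derivatives at the waves $(V_j,U_j)$. The difference is $O(\sum\Gamma_j\Delta_j)$. The profiles solve \eqref{NSK} up to the shift terms, and the rarefactions solve it up to $O(h)$. This bounds $R$. Finally, \eqref{pw} follows from Lemmas \ref{lem:pb}, \ref{lem:sh} and \ref{lem:ra}, using $\tv_t=\tu_x-e_v$ and $\rho_t=(k(\tv)\tv_t)_{xx}$.
\end{proof}

Every $b\in H^1$ satisfies $\int\theta_jb^2\le C(\|\theta_jb\|^2+\|b_x\|^2)$ and $\|b\|_{L^\infty}^2\le\|b\|\|b_x\|$. Also $\omega=k(v)\phi_x+(k(v)-k(\tv))\tv_x$, and $\|U_j'\|\le C\delta_j^{3/2}$ for $j\in\cS$. Together with \eqref{pw}, these facts give
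\begin{equation}\label{basic}
\begin{aligned}
&\textstyle\int\Theta(\phi^2+\psi^2)\le C\cD,\qquad \|(\phi,\psi)\|_{L^\infty}+\cD^{1/2}\le C\cD^{1/4},\\
&\|g\phi\|+\|\tv_t\phi\|+\|e_u\|+\|\Pi-\mu(v)\psi_x\|\le C\iota\cD^{1/2},\\
&\|\tv_x\phi\|+\|\omega-k(v)\phi_x\|\le C(P_v^{1/2}+\iota\cD^{1/2}),\\
&\|\rho\phi\|+\|\rho_x\phi\|\le C(P_v^{1/2}+\iota\cD^{1/2}+r),\\
&\|\phi_t\|+\|\zeta_t\|\le C(\cD_2^{1/2}+\iota\cD^{1/2}).
\end{aligned}
\end{equation}

Near a phase boundary, the stress $S$ can be linearized.

\begin{lemma}\label{lem:S}
For $j\in\cP$,
\[
|\ip{S}{\theta_j^2\phi}-\ip{\cL_j\phi}{\theta_j^2\phi}|\le C\iota\cD .
\]
If $|b|+|b_x|\le C\delta\theta_j^4$, then $|\ip{S}{\bV_j'+b}|\le C\iota\cD^{1/2}$.
\end{lemma}

\begin{proof}
For a test function $f$, we have $\ip Sf=\int(W'(v)-W'(\tv))f+\omega\,(k(v)f)_x$. This is a bilinear expression in $(\phi,\phi_x)$ and $(f,f_x)$. Its coefficients are smooth functions of $(\phi,\phi_x,\tv,\tv_x,\tv_{xx})$. They differ from those of $\ip{\cL_j\phi}{f}$ by $O(\e+\delta+\Delta_j)=O(\iota\theta_j^{-1})$. Therefore
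\[
|\ip Sf-\ip{\cL_j\phi}{f}|\le C\iota\int\theta_j^{-1}(|\phi|+|\phi_x|)(|f|+|f_x|).
\]
Take $f=\theta_j^2\phi$ and $f=\bV_j'+b$, and use \eqref{basic} and $\cL_j\bV_j'=0$.
\end{proof}

\subsection{Relative entropy method}
We use the relative entropy and the weight
\[
\eta=\frac{\psi^2}2+W(v|\tv)+\frac{\omega^2}2,\qquad a=1+K\sum_{j\in\cS}\operatorname{sgn}(s_j)\,|U_j-u^j| ,
\]
where the constant $K$ is fixed below. Compared with \cite{HKKL}, $\eta$ contains the extra term $-\rho Z(v|\tv)$, whose coefficient is of order one in a phase boundary. Note that $a=1+O(\delta)$.

\begin{lemma}\label{lem:coer}
There is $c>0$ such that for each $\varrho\in(0,1]$, if $\e$ and $\delta$ are small depending on $\varrho$, then
\[
c\big(\varrho\|\phi\|_{H^1}^2+\|\psi\|^2\big)\le\int a\eta+\varrho\sum_{j\in\cP}m_j^2\le C\big(\|\phi\|_{H^1}^2+\|\psi\|^2\big).
\]
\end{lemma}

\begin{proof}
The upper bound is clear. Let $Q[\phi]=\int W''(\tv)\phi^2+|(k(\tv)\phi)_x|^2$. Then
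\[
2\int a\eta=\int a\psi^2+Q[\phi]+O(\iota)\|\phi\|_{H^1}^2 .
\]
For large $\Lambda$, take a partition $\sigma_\infty^2+\sum_{j\in\cP}\sigma_j^2=1$ with derivatives $O(\Lambda^{-1})$, where $\sigma_j=1$ for $|\xi_j|\le\Lambda$ and $\sigma_j=0$ for $|\xi_j|\ge2\Lambda$. This is possible for small $\delta$, since $d\ge1/\delta$ when $n=2$. Then
\[
Q[\phi]=Q[\sigma_\infty\phi]+\sum_{j\in\cP}Q[\sigma_j\phi]+O(\Lambda^{-2})\|\phi\|^2 .
\]
On the support of $\sigma_\infty$, $\tv$ is close to $I_L\cup I_G$ and $\rho$ is small. So $Q[\sigma_\infty\phi]\ge c\|\sigma_\infty\phi\|_{H^1}^2$. By Lemma \ref{lem:int},
\begin{align*}
Q[\sigma_j\phi]&=\ip{\cL_j(\sigma_j\phi)}{\sigma_j\phi}+O(C_\Lambda\delta)\|\phi\|_{H^1}^2,\\
m_j&=\ip{\theta_j\bV_j'}{\sigma_j\phi}+O(e^{-c\Lambda})\|\phi\| .
\end{align*}
Apply \eqref{L1} with $\vartheta=\theta_j\bV_j'$. Then take $\Lambda$ large depending on $\varrho$, and finally take $\delta$ and $\e$ small.
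\end{proof}

\begin{lemma}\label{lem:en}
The constants $M$ and $K$ can be chosen so that
\[
\frac d{dt}\int a\eta+c\,\cD_1\le C\cN .
\]
\end{lemma}

\begin{proof}
We have
\[
\pa_tW(v|\tv)=(W'(v)-W'(\tv))\phi_t+W'(v|\tv)\tv_t-\rho_tZ(v|\tv),\qquad \omega\omega_t=(\omega\zeta_t)_x-\omega_x\zeta_t .
\]
With \eqref{pert}, this gives the identity
\begin{align*}
\eta_t={}&\big(\psi(S+\Pi)+\omega\zeta_t\big)_x-\psi_x\Pi+Se_v+\psi e_u-\psi R\\
&-\tv_t\big[p(v|\tv)+\rho k(v|\tv)+(k(v)-k(\tv))\omega_x\big]-\rho_tZ(v|\tv).
\end{align*}
Multiply by $a$ and integrate. The terms
\[
a_x\psi\Pi,\quad a_x\omega\zeta_t,\quad \psi R,\quad \tv_t\rho\phi^2,\quad \tv_t\phi\,\omega_x,\quad \rho_t\phi^2
\]
contribute $O(\cN)$, by \eqref{pw}, \eqref{basic} and $\|a_x\psi\|\le C\delta G^{1/2}$. Also $\tv_t=U_{0,x}+U_{n+1,x}+O(\iota\Theta^4+\e g)$. Hence
\begin{equation}\label{en1}
\frac d{dt}\int a\eta=-\int a\mu(v)\psi_x^2+J_1+J_2+J_3+O(\cN),
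\end{equation}
where
\[
J_1=\int a(Se_v+\psi e_u),\quad J_2=\int(a_t\eta-a_x\psi S),\quad J_3=-\sum_{j\in\cS\cup\cR}\int aU_{j,x}\,p(v|\tv).
\]

\noindent$\bullet$ (Phase boundaries): They occur only in $J_1$, through $\dot X_j(\ip{S}{aV_j'}+\ip{a\psi}{U_j'})$. The first term is $O(\iota\cD)$ by Lemma \ref{lem:S}. The second is $O(\iota\cD)$ because $U_j'=-s_jV_j'$.

\smallskip
\noindent$\bullet$ (Rarefactions): We have $p(v|\tv)=\frac12(p''(V_j)+O(\e+\Delta_j))\phi^2$. By Lemmas \ref{lem:ra} and \ref{lem:int}, the $j$-th term of $J_3$ is at most $-c\int|V_{j,x}|\phi^2+C\cN$.

\smallskip
\noindent$\bullet$ (Shocks): For $j\in\cS$, put
\[
H_j=\int|U_j'|\psi^2,\qquad T_j=\int|U_j'|(\psi+s_j\phi)^2 .
\]
For $z$ between $v$ and $\tv$, we have $W''(z)=s_j^2+O(\iota+\Delta_j)$ and $p''(z)=p''(v^j)+O(\iota+\Delta_j)$. In $J_1$, $J_2$ and $J_3$, the errors containing $\Delta_j$ are $O(r\|(\phi,\psi)\|_{L^\infty})$. The errors containing $\iota$ are $O(\iota\cD)$; for $J_1$ we use $\int|U_j'|(|\phi|+|\psi|)\le C(\delta_jG)^{1/2}$. The terms containing $\omega$ or $\omega_x$ are $O(\iota\cD)$, since $\|U_j'\|\le C\delta_j^{3/2}$ and $|U_j'|\le C\delta_j^2$.

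Up to $O(\cN)$, the contributions of the shock to $J_1$, $J_2$ and $J_3$ are therefore
\begin{equation}\label{three}
\dot X_jY_j=-\frac M{\delta_j}Y_j^2,\qquad -\frac{K|s_j|}2T_j,\qquad \alpha_j\int|U_j'|s_j^2\phi^2\le\frac98\alpha_jH_j+9\alpha_jT_j .
\end{equation}

It remains to control $H_j$. Let
\[
\Omega_0=\{x<x_1(t)-\Lambda_0\},\qquad \Omega_{n+1}=\{x>x_n(t)+\Lambda_0\},
\]
with $x_1$ and $x_n$ replaced by $0$ if $n=0$. These half-lines are disjoint. Fix $\Lambda_0$ so large that $a\mu(v)\ge\frac9{10}\mu(v^j)$ on $\Omega_j$ for small $\iota$. Let $\psi^\sharp$ be the continuous function that equals $\psi$ on $\Omega_j$ and is constant outside. We have $\int_{\R\setminus\Omega_j}|U_j'|\le Cr$. So replacing $\psi$ by $\psi^\sharp$ changes $H_j$ and $\delta_j^{-1}\ip{U_j'}{\psi}^2$ by $O(r\|\psi\|_{L^\infty}^2)$.

Apply \eqref{Poin} to $\psi^\sharp$ as a function of $y$, and use \eqref{yeq}. This gives
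\[
\alpha_jH_j\le\frac{\alpha_j}{\delta_j}\ip{U_j'}{\psi}^2+\frac35\int_{\Omega_j}a\mu(v)\psi_x^2+C\cN .
\]
Since $2\ip{U_j'}{\psi}=Y_j+\ip{U_j'}{\psi+s_j\phi}$, we have $\ip{U_j'}{\psi}^2\le\frac12(Y_j^2+\delta_jT_j)$. Write $\frac98=\frac54-\frac18$. The sum of the terms in \eqref{three} is then at most
\[
-\frac{\alpha_j}8H_j-\Big(M-\frac{5\alpha_j}8\Big)\frac{Y_j^2}{\delta_j}-\Big(\frac{K|s_j|}2-10\alpha_j\Big)T_j+\frac34\int_{\Omega_j}a\mu(v)\psi_x^2+C\cN .
\]
The numbers $\alpha_j$ and $|s_j|$ are bounded above and below in terms of $p$, $I_L$ and $I_G$. We fix $M$ and $K$ so that both brackets exceed $1$. Since $\int|U_j'|\phi^2\le C(H_j+T_j)$ and the sets $\Omega_j$ are disjoint, \eqref{en1} proves the lemma.
\end{proof}

\section{Estimates near the phase boundaries and on the derivatives}\label{sec:loc}

Lemma \ref{lem:en} controls $\cD_1$, but its error $\cN$ contains all of $\cD$. We now recover the missing terms.

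\subsection{Auxiliary functionals}
For $j\in\cP$, define
\[
\mathcal B_jb(x)=\int_{-\infty}^x\big(\theta_j^2b-c_j(b)\bV_j'\big),\qquad c_j(b)=\frac{\int\theta_j^2b}{\int\bV_j'} .
\]
The integrand has integral zero over $\R$. Integrating from the nearer end and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{Bog}
|\mathcal B_jb|\le C\theta_j\|\theta_jb\|,\qquad |c_j(b)|\le C\|\theta_jb\| .
\end{equation}
Let $\chi=\sum_{j\in\cP}\int_0^{\xi_j}\theta^2$, which is bounded, and put
\[
I_0=\frac12\sum_{j\in\cP}m_j^2,\qquad I_1=\sum_{j\in\cP}\ip{\psi}{\mathcal B_j\phi},\qquad I_2=-\ip\psi\omega,\qquad I_3=\ip{\chi\phi}{\psi}.
\]

\begin{lemma}\label{lem:func}
We have $|I_1|+|I_2|+|I_3|\le C\|\phi\|_{H^1}\|\psi\|$, and
\begin{align}
I_0'+c\textstyle\sum_{j\in\cP}m_j^2&\le C\cD_1+C\cN,\label{I0}\\
I_1'+cP_v&\le C\cD_2+C(\cD_2P_u)^{1/2}+C\cN,\label{I1}\\
I_2'+cD_v&\le C(\cD_2+P_v)+C\cN,\label{I2}\\
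I_3'+cP_u&\le C(\cD_2+P_v+D_v)+C\cN.\label{I3}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from the definitions and \eqref{Bog}. Below we use that $|\dot x_j|\le C\iota$ for $j\in\cP$.

\smallskip
\noindent$\bullet$ (Estimate of $I_0$): By \eqref{pert} and \eqref{shift},
\[
\dot m_j=\ip{\theta_j\bV_j'}{\psi_x}-m_j\ip{\theta_j\bV_j'}{V_j'}+\sum_{i\ne j}\dot X_i\ip{\theta_j\bV_j'}{V_i'}-\dot x_j\ip{(\theta_j\bV_j')'}{\phi},
\]
where $i$ runs over $\cP\cup\cS$. We have $\ip{\theta_j\bV_j'}{V_j'}\ge c$. The product $\ip{\theta_j\bV_j'}{V_i'}$ is $O(\delta_i^2)$ for $i\in\cS$, and $O(\delta)$ for $i\in\cP\setminus\{j\}$. So the last two terms are $O(\iota\cD^{1/2})$. Multiplying by $m_j$ gives \eqref{I0}.

\smallskip
\noindent$\bullet$ (Estimate of $I_1$): Put $b=\mathcal B_j\phi$. Then
\[
\frac d{dt}\ip\psi b=-\ip{S}{b_x}-\ip{\Pi}{b_x}+\ip{e_u-R}{b}+\ip\psi{b_t}.
\]
Here $b_x=\theta_j^2\phi-c_j(\phi)\bV_j'$. By Lemma \ref{lem:S}, the second part contributes only $O(\iota\cD)$ to $\ip S{b_x}$. By the same lemma and \eqref{L2},
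\[
\ip S{b_x}\ge c\|\theta_j\phi\|_{H^1}^2-m_j^2-C\iota\cD .
\]
By \eqref{basic} and \eqref{Bog},
\[
|\ip\Pi{b_x}|\le C\|\psi_x\|P_v^{1/2}+C\cN,\qquad|\ip{e_u-R}{b}|\le C\cN .
\]
Finally, $b_t=\mathcal B_j(\phi_t+\dot x_j\phi_x)-\dot x_jb_x$. Hence
\[
|\ip\psi{b_t}|\le C\cD_2^{1/2}\int\theta_j|\psi|+C\cN\le C\cD_2^{1/2}\big(P_u^{1/2}+\|\psi_x\|\big)+C\cN .
\]
Summing over $j$ and using Young's inequality gives \eqref{I1}.

\smallskip
\noindent$\bullet$ (Estimate of $I_2$): From \eqref{pert},
\[
I_2'=-\int k(v)\omega_x^2-\ip{(W'(v)-W'(\tv))_x}{\omega}+\ip\Pi{\omega_x}+\ip{\psi_x}{\zeta_t}-\ip{e_u-R}{\omega}.
\]
We have
\[
(W'(v)-W'(\tv))_x=W''(v)\phi_x+O\big((|\tv_x|+|\rho_x|)|\phi|\big).
\]
Also $W''(v)\ge c-C\Theta^2$, because $v$ is close to $I_L\cup I_G$ wherever $\Theta$ is small. By \eqref{basic}, the second term of $I_2'$ is at most $-c\|\phi_x\|^2+CP_v+C\cN$. The last three terms are at most $C\|\psi_x\|\|\omega_x\|+C\cD_2+C\cN$. This proves \eqref{I2}.

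\smallskip
\noindent$\bullet$ (Estimate of $I_3$): Since $\chi_x=\sum_{j\in\cP}\theta_j^2$,
\[
I_3'=-\tfrac12P_u+\ip{\chi_t\phi}{\psi}+\ip{\chi\psi}{e_v}+\ip{\chi\phi}{e_u-R}-\ip{\chi_x\phi+\chi\phi_x}{S+\Pi}.
\]
The terms with $\chi_t$ and $R$ are $O(\cN)$. The terms with $e_v$ and $e_u$ are bounded by
\[
C\sum_{j\in\cP}|m_j|P_u^{1/2}+C\sum_{j\in\cS}\delta_j^{1/2}|\dot X_j|\,G^{1/2}+C\cN .
\]
In the last term, write
\[
S+\Pi=-(p(v)-p(\tv))-\rho(k(v)-k(\tv))-k(v)\omega_x+\Pi .
\]
By \eqref{basic}, every product except $\ip{\chi\phi_x}{p(v)-p(\tv)}$ is bounded by $C(\cD_2+P_v+D_v+\cN)$. For this one, we use the identity $F(v|\tv)_x=-(p(v)-p(\tv))\phi_x-p(v|\tv)\tv_x$. It gives
\[
\ip{\chi\phi_x}{p(v)-p(\tv)}=\int\chi_xF(v|\tv)-\int\chi\,\tv_x\,p(v|\tv)=O(P_v+G).
\]
Young's inequality now gives \eqref{I3}.
\end{proof}

\subsection{Combining the estimates}
The only term in \eqref{I1} that is not controlled by $\cD_2$ is the product $(\cD_2P_u)^{1/2}$, and this allows us to close the chain. Choose $\gamma_1$ small, and then $\gamma_2$ much smaller. By \eqref{I1}--\eqref{I3}, the functional $I=I_1+\gamma_1I_2+\gamma_2I_3$ satisfies
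\[
I'+c(P_v+D_v+P_u)\le C\cD_2+C(\cD_2P_u)^{1/2}+C\cN .
\]
We absorb the product by Young's inequality, and add \eqref{I0} multiplied by a large constant $\gamma_3\ge2$. This gives
\[
(I+\gamma_3I_0)'+c(\cD-\cD_1)\le C\cD_1+C\cN .
\]

Now let
\[
\mathcal E=\int a\eta+\varrho\,(I+\gamma_3I_0).
\]
For small $\varrho$, Lemma \ref{lem:en} gives $\mathcal E'+c\varrho\cD\le C\cN$. With $c$ the constant of Lemma \ref{lem:coer},
\[
\varrho|I|\le\tfrac c2\|\psi\|^2+C\varrho^2\|\phi\|_{H^1}^2 .
\]
We fix $\varrho$ so small that the last term is at most $\frac c2\varrho\|\phi\|_{H^1}^2$. By that lemma, $\mathcal E$ is equivalent to $\|\phi\|_{H^1}^2+\|\psi\|^2$ once $\e$ and $\delta$ are small.

None of $K,M,\gamma_1,\gamma_2,\gamma_3,\varrho$ depends on $\e$ or $\delta$. So we may take $\e_1$ and $\delta_1$ small enough to absorb $\iota\cD$. By Young's inequality, $\mathcal E'+c\cD\le Cr^{4/3}$. With \eqref{r}, we conclude that
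\begin{equation}\label{low}
\sup_{[0,T]}\big(\|\phi\|_{H^1}^2+\|\psi\|^2\big)+\int_0^T\cD\,dt\le C\big(\|\phi(0)\|_{H^1}^2+\|\psi(0)\|^2+\delta^{1/3}\big).
\end{equation}

\subsection{Estimate on the derivatives and proof of Proposition \ref{prop:apr}}
By \eqref{pert}, we have $\psi_t=\mu(v)\psi_{xx}-k(v)\omega_{xx}+f_1$ and $\omega_t=k(v)\psi_{xx}+f_2$, where
\begin{align*}
f_1&=(W'(v)-W'(\tv))_x+\big(\mu'(v)\psi_x-k'(v)\omega_x\big)v_x+\big((\mu(v)-\mu(\tv))\tu_x\big)_x+e_u-R,\\
f_2&=k'(v)v_x\psi_x+\big(k(v)e_v+(k(v)-k(\tv))\tv_t\big)_x .
\end{align*}
Since $v_x$ is bounded, \eqref{pw} and \eqref{basic} give $\|f_1\|+\|f_2\|\le C(\cD^{1/2}+r)$. Hence $\mathcal H'\le C(\cD+r^2)$ by \eqref{lin}. Under \eqref{apr}, the norm $\|\phi\|_{H^2}$ is equivalent to $\|\phi\|_{H^1}+\|\omega_x\|$. Integrating in time and using \eqref{low} and \eqref{r}, we obtain \eqref{est}. \qed

\appendix
\section{Proof of Lemmas \ref{lem:pb} and \ref{lem:sh}}\label{app}

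\begin{proof}[Proof of Lemma \ref{lem:pb}]
The existence of these profiles is classical \cite{Sl,BG}. We include an argument that gives the stated bounds.

For $(s,\pi)$ near $(0,\bar p)$, let $z_L$ and $z_G$ be the roots of $p(z)+s^2z=\pi$ near $\bar v_L$ and $\bar v_G$. Let $\sigma$ be a smooth function equal to $0$ for $\xi\le-1$ and to $1$ for $\xi\ge1$. We seek
\[
V=\bV+(1-\sigma)(z_L-\bar v_L)+\sigma(z_G-\bar v_G)+b,\qquad e^{\gamma|\xi|}(b,b',b'')\in L^2,\quad\ip b{\bV'}=0,
\]
with $\gamma>0$ small. The left side of the second equation in \eqref{TW}, minus $\pi$, is a smooth map of $(b,\pi,s)$ into $e^{-\gamma|\xi|}L^2$. Its derivative in $(b,\pi)$ at $(0,\bar p,0)$ is
\[
(\hat b,\hat\pi)\longmapsto-\cL\hat b-\hat\pi(\cL\sigma_1+1),\qquad \sigma_1=\frac{1-\sigma}{p'(\bar v_L)}+\frac{\sigma}{p'(\bar v_G)} .
\]
For small $\gamma$, the operator $\cL$ is Fredholm between the weighted spaces. Its kernel is spanned by $\bV'$, and its range is the annihilator of $\bV'$. Since $\ip{\cL\sigma_1+1}{\bV'}=\bar v_G-\bar v_L\ne0$, the derivative is invertible.

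The implicit function theorem gives $V^s$ and $\pi(s)$, with $b=O(s)$ in the weighted space. The pointwise bounds follow from the Sobolev inequality and \eqref{TW}. Multiplying \eqref{TW} by $V'$ and integrating, we get
\[
\int_{v_L(s)}^{v_G(s)}\big(\pi(s)-p(z)-s^2z\big)\,dz=s\int_\R\mu(V^s)\,|(V^s)'|^2 .
\]
Thus $\pi'(0)=(\bar v_G-\bar v_L)^{-1}\int\mu(\bV)\bV'^2>0$. Finally, $v_L'(0)=\pi'(0)/p'(\bar v_L)<0$, and likewise $v_G'(0)<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sh}]
Regard \eqref{TW} as a planar system for $(V,V')$ with parameters $v^j$ and $v^{j+1}$. These determine $s=s_j$ and $\pi$ through the Rankine--Hugoniot conditions. When $v^j=v^{j+1}$, the linearization at the rest point has eigenvalues $0$ and $-s\mu/\kappa\ne0$.

The center manifold is therefore a graph $V'=\Psi(V)$, of class $C^5$ in $V$ and the parameters. It contains both rest points, so $\Psi=(V-v^j)(V-v^{j+1})\Psi_1(V)$. Between the rest points, $\Psi$ and $\Psi'$ are $O(\delta_j)$, and \eqref{TW} reads
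\[
\big(s\mu+\kappa\Psi'+\tfrac12\kappa'\Psi\big)\Psi=-(V-v^j)(V-v^{j+1})\big(\tfrac12p''(v^j)+O(\delta_j)\big).
\]
Hence $\Psi_1=-p''(v^j)/(2s\mu(v^j))+O(\delta_j)$. The Lax condition is $(v^{j+1}-v^j)p''(v^j)/s>0$, so the orbit runs from $v^j$ to $v^{j+1}$, and $U'p''(v^j)<0$.

Since $|v^{j+1}-v^j|=\delta_j/|s|$, we obtain \eqref{yeq} and the decay of $V'$. The remaining bounds follow by differentiating $V'=\Psi(V)$. All constants are uniform because $I_L\cup I_G$ is compact.
\end{proof}

\end{document}
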